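\documentclass[11pt]{amsart}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}
\newcommand{\mf}{\mathfrak}
\newcommand{\ep}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}

\title{On the homotopy types of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Schubert variety in a flag variety $G/B$ is determined up to isomorphism by its integral cohomology ring together with its Schubert basis. For Ding's varieties and for toric Schubert varieties, the ring alone determines the homeomorphism type. We show that this \emph{cohomological rigidity} fails in general: if $G$ is simple and not of type $A_n$, $B_2$, $G_2$, or $D_4$, then $G/B$ contains two singular Schubert varieties which are homotopy equivalent but not homeomorphic. In particular, simply-laced Schubert varieties are not determined by their cohomology rings. The homotopy equivalence uses a map whose action on torus-fixed points resembles the \emph{middle multiplication} which Gaetz and Gao introduced for undirected Bruhat graphs, and a vertex degree in that graph tells the two varieties apart.
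\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $G$ be a complex simple algebraic group with Borel subgroup $B$ and Weyl group $W$. The \emph{Schubert variety} $X_w$ is the closure of the cell $BwB/B$ in $G/B$. Its integral cohomology ring $H^*(X_w)$ has a \emph{Schubert basis} indexed by the Bruhat interval $[e,w]$. This basis carries a great deal of information: multiplication by its degree-two elements records the cover relations of $[e,w]$.

The basis is not a topological invariant, however. In this work we ask how much of $X_w$ can be recovered from the ring alone, or from the homotopy type.

\subsection{Cohomological rigidity}

With the basis in hand, nothing is lost.

\begin{theorem}[Richmond--Slofstra \cite{RS}]
\label{thm:RS}
The following are equivalent for Schubert varieties $X_w$ and $X_{w'}$ in full flag varieties:
\begin{enumerate}
\item[\normalfont(I1)] $X_w$ and $X_{w'}$ are isomorphic, and
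\item[\normalfont(I2)] some graded ring isomorphism $H^*(X_w)\cong H^*(X_{w'})$ matches the Schubert bases.
\end{enumerate}
\end{theorem}

For two families the condition on bases is known to be superfluous.

\begin{theorem}[Develin--Martin--Reiner \cite{DMR}, Lee--Masuda--Park \cite{LMP}]
\label{thm:known}
Suppose that $X_w$ and $X_{w'}$ are both partition varieties in the sense of Ding (a class of smooth Schubert varieties of type $A$), or are both toric and of simply-laced type. Then they are isomorphic if and only if their cohomology rings are isomorphic as graded rings.
\end{theorem}

Outside simply-laced type there are non-isomorphic toric Schubert varieties with the same ring, such as the Hirzebruch surfaces $\Sigma_1$ and $\Sigma_3$ in type $G_2$. These are still diffeomorphic, as are any two Bott manifolds with the same ring \cite{CHJ}. One is thus led to the cohomological rigidity problem for Schubert varieties.

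\begin{question}
\label{q:rigid}
Let $X_w$ and $X_{w'}$ be Schubert varieties of finite type whose integral cohomology rings are isomorphic as graded rings.
\begin{enumerate}
\item[(Q1)] Are they homeomorphic?
\item[(Q2)] If both are of simply-laced type, are they isomorphic?
\end{enumerate}
\end{question}

Richmond and Slofstra ask (Q1) for smooth Schubert varieties \cite[Question 1.4]{RS}, by analogy with the problem for toric manifolds (for which see the recent counterexamples in \cite{FGIL}). Singular varieties enter with Reiner, Woo, and Yong \cite{RWY}, whose presentation of $H^*(X_w)$ was motivated by the wish to extend the classification of \cite{DMR} to all Schubert varieties of type $A$. We know of no counterexample to (Q1) or (Q2) in the literature. Our first main theorem answers both in the negative, even if the ring is replaced by the whole homotopy type.

\begin{theorem}
\label{thm:main}
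Suppose that $G$ is not of type $A_n$, $B_2$, $G_2$, or $D_4$. Then there are $w,w'\in W$ such that:
\begin{enumerate}
\item[\normalfont(H1)] $X_w$ and $X_{w'}$ are homotopy equivalent, so $H^*(X_w)\cong H^*(X_{w'})$ as graded rings,
\item[\normalfont(H2)] $X_w$ and $X_{w'}$ have different intersection cohomology Betti numbers, so they are not homeomorphic, and
\item[\normalfont(H3)] the posets $[e,w]$ and $[e,w']$ are not isomorphic.
\end{enumerate}
\end{theorem}

The examples are explicit. In types $B_n$ and $C_n$ with $n\geq 3$, and in type $D_n$ with $n\geq 5$, view $G/B$ as a variety of isotropic flags $F_\bullet$, and let $E_\bullet$ be the flag fixed by $B$. Then we may take
\begin{equation}
\label{eq:pair}
X_w=\{F_\bullet \mid F_n\cap E_2\neq 0,\ F_1\subset E_2^\perp\},
\qquad
X_{w'}=\{F_\bullet \mid F_{n-1}\cap E_2\neq 0\}.
\end{equation}
For semisimple groups the failure is unbounded.

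\begin{cor}
\label{cor:many}
For $G$ as in Theorem~\ref{thm:main} and $k\geq 1$, the flag variety of $G^k$ contains $k+1$ homotopy equivalent Schubert varieties, no two of which are homeomorphic.
\end{cor}

Theorem~\ref{thm:main} has two limitations. The varieties \eqref{eq:pair} are singular, so it does not decide the smooth case asked about in \cite{RS}. It also makes no claim about the excluded types.

\subsection{Middle multiplication and homotopy equivalences}

Gaetz and Gao \cite{GG} observed that the Bruhat graph of $[e,w]$ gains new symmetries once its orientation is forgotten. Besides left and right multiplication, these include \emph{middle multiplication} $u\mapsto u^Ksu_K$, which inserts a simple reflection between the two factors of a suitable parabolic decomposition.

Our construction takes a similar form on the variety, where the analogue of forgetting the orientation is forgetting the complex structure. The inserted element is now a rotation in a compact Levi subgroup. It varies from one fiber of $G/B\to G/P_K$ to the next, and it is switched off near the fibers where it is not defined.

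Let $\Phi$ be the root system, with simple roots $\alpha_i$ for $i\in S$. Let $\theta$ be a dominant root, that is, the highest root or the highest short root. For $J\subseteq S$ put
\[
H_J\coloneqq\bigcup_{u^{-1}\theta\,\in\,\Phi^+\cup\Phi_J}BuB/B .
\]
When $\theta$ is the highest root, $H_J$ is a Hessenberg variety for the minimal nilpotent orbit, as studied by Tymoczko \cite{Tym} and Abe--Crooks \cite{AC}. Our second main theorem produces homotopy equivalences between these varieties.

\begin{theorem}
\label{thm:flop}
Let $J\subseteq K\subseteq S$, and suppose that $\alpha_i$ has the same length as $\theta$ for every $i\in K$. Let $J^*$ be the image of $J$ under the diagram automorphism $-w_0(K)$ of $K$. Then $H_J$ and $H_{J^*}$ are homotopy equivalent.
\end{theorem}

Any two $W$-conjugate subsets of $S$ are joined by a sequence of moves $J\mapsto J^*$ \cite[Theorem 2.3.3]{GP}, so we obtain the following.

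\begin{cor}
\label{cor:conjugate}
If $G$ is simply laced, the homotopy type of $H_J$ depends only on the conjugacy class of $W_J$.
\end{cor}

These statements have two precedents in Springer theory. For Betti numbers, Corollary~\ref{cor:conjugate} follows from the work of Borho and MacPherson \cite{BM} on partial Springer fibers. For $J=\emptyset$ and $|K|=1$, our construction is close to the one by which Kazhdan and Lusztig \cite{KL-Springer} let a simple reflection act on a Springer fiber up to homotopy.

\subsection{Outline}

Section~\ref{sec:background} fixes notation and states the results that we quote. In Section~\ref{sec:hessenberg} we give a criterion for $H_J$ to be a Schubert variety. In Section~\ref{sec:middle} we construct the continuous middle multiplication and prove Theorem~\ref{thm:flop}. In Section~\ref{sec:pairs} we distinguish the varieties \eqref{eq:pair} and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:many}.

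\section{Background and definitions}
\label{sec:background}

\subsection{Weyl groups and flag varieties}

See \cite{BB} for the basic facts on Bruhat order. We take $G$ to be simply connected, fix a maximal torus $T\subset B$, and write $(\cdot,\cdot)$ for a $W$-invariant inner product on weights.

For $J\subseteq S$ we write $W_J$, $\Phi_J$, and $w_0(J)$ for the parabolic subgroup of $W$, its root system, and its longest element. We write $P_J\supseteq B$ for the parabolic subgroup of $G$, with Lie algebra $\mf{p}_J$ and Levi factor $L_J$. The set of roots of $\mf{p}_J$ is
\[
R_J\coloneqq\Phi^+\cup\Phi_J .
\]
It consists of the roots whose coefficients on all $\alpha_i$ with $i\notin J$ are nonnegative. The parabolic decomposition of $u\in W$ is $u=u^Ju_J$, where $u_J\in W_J$ and $u^J$ is minimal in $uW_J$.

Let $G_c\subset G$ be a maximal compact subgroup such that $T_c=G_c\cap T$ is a maximal torus of $G_c$. Then $G/B=G_c/T_c$. Let $x\mapsto x^*$ be the conjugate-linear involution of $\mf{g}$ for which $\mathrm{Lie}(G_c)=\{x\mid x^*=-x\}$. It commutes with $\Ad(G_c)$ and exchanges the root spaces $\mf{g}_\beta$ and $\mf{g}_{-\beta}$.

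Call $x\in\mf{g}$ \emph{standard} if the differential of some homomorphism $SL_2\to G$ sends the matrix units $e_{12},e_{21}$ to $x,x^*$. The standard vectors in a root space form a circle. We fix the $G_c$-invariant Hermitian norm on $\mf{g}$ for which this is the unit circle of $\mf{g}_\beta$ whenever $\beta\in W\theta$.

\subsection{Bruhat graphs and intersection cohomology}

The \emph{undirected Bruhat graph} $\Gamma(w)$ has vertex set $[e,w]$, and $u$ is adjacent to $ut$ whenever $t$ is a reflection and both elements lie in $[e,w]$. Let $P_{u,w}(q)$ be the Kazhdan--Lusztig polynomial, and set
\[
p_w(q)\coloneqq\sum_{u\leq w}q^{\ell(u)},\qquad
\widehat{p}_w(q)\coloneqq\sum_{u\leq w}q^{\ell(u)}P_{u,w}(q).
\]
With $q$ in cohomological degree two, $p_w$ is the Poincar\'e polynomial of $X_w$.

\begin{prop}[Kazhdan--Lusztig \cite{KL-Poincare}]
\label{prop:KL}
For $u\leq w$, the polynomial $P_{u,w}$ has nonnegative coefficients and constant term $1$. The Poincar\'e polynomial of $IH^*(X_w;\mathbb{Q})$ is $\widehat{p}_w$.
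\end{prop}

\begin{prop}[Carrell--Peterson \cite{Carrell}]
\label{prop:CP}
If $P_{u,w}=1$, then $u$ has degree $\ell(w)$ in $\Gamma(w)$.
\end{prop}

A resolution of singularities is \emph{small} if, for every $d>0$, the locus of points with $d$-dimensional fiber has codimension greater than $2d$.

\begin{prop}[Goresky--MacPherson \cite{GM}]
\label{prop:GM}
Homeomorphic irreducible projective varieties have the same intersection cohomology Betti numbers. If $\widetilde{X}\to X$ is a small resolution, then $IH^*(X;\mathbb{Q})\cong H^*(\widetilde{X};\mathbb{Q})$.
\end{prop}

\begin{prop}[Brenti--Caselli--Marietti \cite{BCM}]
\label{prop:BCM}
If $\psi:[e,w]\to[e,w']$ is a poset isomorphism, then $P_{u,w}=P_{\psi(u),w'}$ for all $u\leq w$.
\end{prop}

\subsection{Semialgebraic neighborhoods}

We regard $G_c/T_c$ as a compact real algebraic set. Compact semialgebraic sets can be triangulated compatibly with any finite collection of semialgebraic subsets \cite[Theorem 9.2.1]{BCR}.

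\begin{prop}[Durfee \cite{Durfee}]
\label{prop:durfee}
Let $Z$ be a compact semialgebraic set and $\varphi:Z\to\mathbb{R}_{\geq0}$ a continuous semialgebraic function. For all sufficiently small $\delta>0$, the inclusion $\varphi^{-1}(0)\hookrightarrow\varphi^{-1}([0,\delta])$ is a homotopy equivalence.
\end{prop}

\begin{cor}
\label{cor:thicken}
In this situation, let $Z'\subseteq Z$ be a closed semialgebraic subset containing $\varphi^{-1}(0)$, and put $N_\delta=\varphi^{-1}([0,\delta])$. For all sufficiently small $\delta>0$, the set $Z'$ is a deformation retract of $Z'\cup N_\delta$.
\end{cor}
\begin{proof}
Apply Proposition~\ref{prop:durfee} to both $Z$ and $Z'$. The inclusions of $\varphi^{-1}(0)$ into $N_\delta$ and into $Z'\cap N_\delta$ are homotopy equivalences, hence so is $Z'\cap N_\delta\hookrightarrow N_\delta$. This pair can be triangulated, so $Z'\cap N_\delta$ is a strong deformation retract of $N_\delta$. Extend the deformation by the identity on $Z'$.
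\end{proof}

\section{Highest weight Hessenberg varieties}
\label{sec:hessenberg}

Let $V$ be the irreducible representation of $G$ with highest weight $\theta$, and let $v$ be a highest weight vector. Every nonzero weight of $V$ is a root, and the weights in $W\theta$ have multiplicity one. For $J\subseteq S$, the subspace
\[
V_J\coloneqq\bigoplus_{\mu\in R_J\cup\{0\}}V^{\mu}
\]
is stable under $P_J$; here $V^\mu$ is the $\mu$-weight space.

\begin{lemma}
\label{lem:closed}
We have $H_J=\{gB\mid g^{-1}v\in V_J\}$. In particular, $H_J$ is a closed union of Schubert cells.
\end{lemma}
\begin{proof}
If $g\in BuB$, then $g^{-1}v\in B\cdot V^{u^{-1}\theta}$. Since $V_J$ is $B$-stable, this vector lies in $V_J$ exactly when $u^{-1}\theta\in R_J$.
\end{proof}

\begin{lemma}
\label{lem:raise}
Let $\gamma=u^{-1}\theta$ and $\beta\in\Phi^+$. Then $(us_\beta)^{-1}\theta=s_\beta\gamma$, and if $(\gamma,\beta)>0$ then $us_\beta>u$.
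\end{lemma}
\begin{proof}
The first claim is clear. For the second, $(\theta,u\beta)>0$ and $\theta$ is dominant, so $u\beta\in\Phi^+$.
\end{proof}

The irreducible components of minimal nilpotent Hessenberg varieties are studied in \cite{AC,Tym}. We need only the following criterion.

\begin{prop}
\label{prop:irreducible}
Let $J\subseteq S$ be nonempty and connected. Suppose that $\alpha_j$ has the same length as $\theta$ for all $j\in J$, and that every other simple root of this length is adjacent to $J$ in the Dynkin diagram. Then $H_J=X_w$, where $w$ is the longest element such that $w^{-1}\theta$ is the lowest root of $\Phi_J$.
\end{prop}
\begin{proof}
Let $u$ be Bruhat-maximal subject to $\gamma=u^{-1}\theta\in R_J$. By Lemma~\ref{lem:raise}, no positive root $\beta$ satisfies both $(\gamma,\beta)>0$ and $s_\beta\gamma\in R_J$.

If $\gamma$ is positive but not simple, then any simple root $\beta$ with $(\gamma,\beta)>0$ violates this. If $\gamma=\alpha_i$ with $i\notin J$, choose $j\in J$ adjacent to $i$ and take $\beta=\alpha_i+\alpha_j$. Then $(\gamma,\beta)>0$ and $s_\beta\gamma=-\alpha_j\in R_J$, again a violation.

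Thus $\gamma\in\Phi_J$, and $(\gamma,\alpha_j)\leq0$ for all $j\in J$. As $\Phi_J$ is irreducible and simply laced, $\gamma$ is its lowest root. The elements $u$ with this value of $u^{-1}\theta$ form a coset of the stabilizer of $\theta$. That stabilizer is a standard parabolic subgroup, so the coset has a unique maximal element.
\end{proof}

\section{Middle multiplication on the flag variety}
\label{sec:middle}

Throughout this section $K$ is as in Theorem~\ref{thm:flop}, so that $\Phi_K\subseteq W\theta$. Write $L_c=G_c\cap L_K$, and let $\mf{l}$ be the derived subalgebra of $\mathrm{Lie}(L_K)$. The set
\[
M\coloneqq\{k\in G_c\mid k^{-1}v\in V_K\}
\]
is stable under right multiplication by $L_c$, and $H_K=M/T_c$ by Lemma~\ref{lem:closed}.

\subsection{The Levi component}

We first attach to each point of $M$ a nilpotent element of $\mf{l}$. It will serve as the axis of our rotation.

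\begin{lemma}
\label{lem:xi}
There is a continuous semialgebraic map $\xi:M\to\mf{l}$ such that, for all $k\in M$:
\begin{enumerate}
\item $\xi(kl)=\Ad(l^{-1})\xi(k)$ for all $l\in L_c$;
\item if $J\subseteq K$, then $kT_c\in H_J$ if and only if $\xi(k)\in\mf{p}_J$;
\item if $\xi(k)\neq0$, then $\xi(k)/|\xi(k)|$ is standard.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $V_K=V'\oplus V''$, where $V'$ collects the weights in $\Phi_K\cup\{0\}$ and $V''$ collects those in $\Phi^+\setminus\Phi_K$. Let $\pr:V_K\to V'$ be the projection. The subspace $V''$ is $P_K$-stable, and the unipotent radical of $P_K$ acts trivially on $V_K/V''$. Hence
\begin{equation}
\label{eq:pr}
\pr(py)=\bar p\,\pr(y)\qquad(p\in P_K,\ y\in V_K),
\end{equation}
where $\bar p$ is the image of $p$ in $L_K$.

If $\beta$ is the highest root of an irreducible component of $\Phi_K$, then $V^\beta$ is a highest weight line for $L_K$. It generates a copy of the corresponding simple ideal of $\mf{l}$. The sum of these submodules of $V'$ is therefore isomorphic to $\mf{l}$ as an $L_K$-module, and it contains $V^\gamma$ for every $\gamma\in\Phi_K$. Fix such an identification, and put
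\[
\xi(k)\coloneqq\pr(k^{-1}v).
\]

We check that this lies in $\mf{l}$. Let $k\in BuB$ and $\gamma=u^{-1}\theta$, so that $k^{-1}v\in B\cdot V^\gamma$. By \eqref{eq:pr}, we have $\xi(k)=0$ if $\gamma\notin\Phi_K$, and $\xi(k)\in\Ad(L_K)\mf{g}_\gamma$ if $\gamma\in\Phi_K$.

In the second case let $\beta$ be the highest root of the component containing $\gamma$. It is $W_K$-conjugate to $\gamma$, and $L_K=L_c\cdot(B\cap L_K)$, so $\Ad(L_K)\mf{g}_\gamma=\Ad(L_c)\mf{g}_\beta$. Unit vectors of $\mf{g}_\beta$ are standard, and $\Ad(L_c)$ preserves both norms and standardness. This proves (3).

Part (1) follows from \eqref{eq:pr}. For (2), note that $V''\subseteq V_J\subseteq V_K$. Thus $k^{-1}v\in V_J$ exactly when all weights occurring in $\xi(k)$ belong to $R_J\cup\{0\}$.
\end{proof}

\subsection{The rotation}

Fix $\delta>0$ and a continuous function $\rho:[0,\infty)\to[0,1]$ which vanishes near $0$ and equals $1$ on $[\delta,\infty)$. For $x\in\mf{l}$ define
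\[
r(x)\coloneqq\exp\left(\frac{\pi}{2}\,\rho(|x|)\,\frac{x-x^*}{|x|}\right)\in L_c,\qquad r(0)\coloneqq1 .
\]
The map $r$ is continuous, and
\begin{equation}
\label{eq:r}
r(\Ad(l)x)=l\,r(x)\,l^{-1}\qquad(l\in L_c).
\end{equation}
We define \emph{middle multiplication} to be the map
\[
m:M\to M,\qquad m(k)\coloneqq k\,r(\xi(k)).
\]

\begin{prop}
\label{prop:middle}
The map $m$ is a homeomorphism, and for all $k\in M$:
\begin{enumerate}
\item $m(kl)=m(k)\,l$ for all $l\in L_c$;
\item $|\xi(m(k))|=|\xi(k)|$;
\item if $|\xi(k)|\geq\delta$, then $\xi(m(k))=-\xi(k)^*$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) follows from Lemma~\ref{lem:xi}(1) and \eqref{eq:r}. Write $x=\xi(k)$. We have $\xi(k\,r(x)^{\pm1})=\Ad(r(x)^{\mp1})x$, which gives (2). By \eqref{eq:r}, the value of $r$ on either of these two elements is again $r(x)$. It follows that $k\mapsto k\,r(\xi(k))^{-1}$ is a continuous inverse of $m$.

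Suppose that $|x|\geq\delta$. By Lemma~\ref{lem:xi}(3), the elements $x/|x|$ and $x^*/|x|$ are the images of $e_{12}$ and $e_{21}$ under the differential of a homomorphism $SL_2\to G$. The element $r(x)$ is then the image of
\[
a=\exp\left(\tfrac{\pi}{2}(e_{12}-e_{21})\right)=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Since $a^{-1}e_{12}a=-e_{21}$, we obtain (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flop}]
Let $\dot w_0\in L_c$ represent $w_0(K)$. It normalizes $T_c$, so by Proposition~\ref{prop:middle} the formula
\[
f(kT_c)\coloneqq m(k)\,\dot w_0\,T_c
\]
defines a homeomorphism of $H_K$. By Lemma~\ref{lem:xi}(1), $|\xi|$ descends to a continuous semialgebraic function $\varphi$ on $H_K$, and $\varphi\circ f=\varphi$ by Proposition~\ref{prop:middle}(2). In particular $f$ maps $N_\delta=\varphi^{-1}([0,\delta])$ onto itself.

Now suppose that $|\xi(k)|\geq\delta$. By Proposition~\ref{prop:middle}(3),
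\[
\xi(m(k)\dot w_0)=-\Ad(\dot w_0^{-1})\,\xi(k)^*.
\]
The map $x\mapsto-\Ad(\dot w_0^{-1})x^*$ is a bijection of $\mf{l}$. It preserves the Cartan subalgebra and sends $\mf{g}_\gamma$ to $\mf{g}_{-w_0(K)\gamma}$. Since $-w_0(K)$ preserves $\Phi_K^+$ and carries $\Phi_J$ to $\Phi_{J^*}$, this bijection carries $\mf{l}\cap\mf{p}_J$ onto $\mf{l}\cap\mf{p}_{J^*}$. By Lemma~\ref{lem:xi}(2), we conclude that $kT_c\in H_J$ if and only if $f(kT_c)\in H_{J^*}$.

Therefore $f$ restricts to a homeomorphism
\[
H_J\cup N_\delta\longrightarrow H_{J^*}\cup N_\delta .
\]
Both $H_J$ and $H_{J^*}$ contain $\varphi^{-1}(0)$, again by Lemma~\ref{lem:xi}(2). The function $\varphi$ does not depend on $\delta$, so we may take $\delta$ small enough for Corollary~\ref{cor:thicken} to apply to both. The two sides above then deformation retract onto $H_J$ and $H_{J^*}$.
\end{proof}

\begin{remark}
For small $\delta$, the action of $m$ on the $T$-fixed points $u$ of $H_K$ explains its name. If $u^{-1}\theta\notin\Phi_K$, then $u$ is fixed. Otherwise $u$ is sent to $u^Ks_\beta u_K$, where $\beta=(u^K)^{-1}\theta$ is the highest root of a component of $\Phi_K$. This has the same form as the middle multiplication of \cite{GG}, except that the reflection need not be simple and is inserted only on some cosets.
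\end{remark}

\section{Non-homeomorphic pairs}
\label{sec:pairs}

Until the proof of Theorem~\ref{thm:main}, the group $G$ has type $B_n$ or $C_n$ with $n\geq3$, or type $D_n$ with $n\geq5$. We use the usual coordinates: $\alpha_i=\ep_i-\ep_{i+1}$ for $i<n$, and $\alpha_n$ is $\ep_n$, $2\ep_n$, or $\ep_{n-1}+\ep_n$ according to the type. Points of $G/B$ are isotropic flags $F_1\subset\cdots\subset F_n$, where in type $D_n$ the space $F_n$ belongs to the same family as $E_n$.

\subsection{The two varieties}

Take
\[
\theta=\ep_1+\ep_2,\qquad K=\{1,\ldots,n-1\},\qquad J=K\setminus\{1\},\qquad J^*=K\setminus\{n-1\}.
\]
The orbit $W\theta$ consists of the roots $\pm\ep_i\pm\ep_j$ with $i\neq j$; we refer to the two signed summands of such a root as its \emph{terms}. For $\gamma\in W\theta$ we have
\begin{align}
\gamma\in R_J&\iff\gamma\text{ has a term }+\ep_i\text{ and does not have the term }-\ep_1,\label{eq:RJ}\\
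\gamma\in R_{J^*}&\iff\gamma\text{ has a term }+\ep_i\text{ with }i\leq n-1.\label{eq:RJstar}
\end{align}

\begin{prop}
\label{prop:pair}
The varieties $H_J$ and $H_{J^*}$ are Schubert varieties $X_w$ and $X_{w'}$. They are homotopy equivalent, and they are given by \eqref{eq:pair}.
\end{prop}
\begin{proof}
The simple roots of the same length as $\theta$ are $\alpha_1,\ldots,\alpha_{n-1}$, together with $\alpha_n$ in type $D_n$. In that type $n$ is adjacent to $n-2\in J\cap J^*$. Hence Proposition~\ref{prop:irreducible} applies to both $J$ and $J^*$, and Theorem~\ref{thm:flop} gives the homotopy equivalence.

In the flag $uB$, the space $F_k$ has weights $u\ep_1,\ldots,u\ep_k$. So $F_k\cap E_2\neq0$ exactly when $u^{-1}\theta$ has a term $+\ep_i$ with $i\leq k$, and $F_1\subset E_2^\perp$ exactly when $u^{-1}\theta$ does not have the term $-\ep_1$. The sets in \eqref{eq:pair} are $B$-stable, so they are determined by their $T$-fixed points. The last claim now follows from \eqref{eq:RJ} and \eqref{eq:RJstar}.
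\end{proof}

In particular $p_w=p_{w'}$ and $\ell(w)=\ell(w')$. We will compare the differences $\widehat{p}_w-p_w$ and $\widehat{p}_{w'}-p_{w'}$. Put
\[
Y\coloneqq\{F_\bullet\mid E_2\subset F_{n-1}\},\qquad
c\coloneqq\begin{cases}n&\text{in types }B_n,C_n,\\ n-1&\text{in type }D_n.\end{cases}
\]
Note that $Y$ is a closed union of Schubert cells and that $c\geq3$.

\subsection{A small resolution}

\begin{lemma}
\label{lem:small}
We have $\ell(w')=|\Phi^+|-c$, and $\widehat{p}_{w'}-p_{w'}$ has degree $\dim Y+1$.
\end{lemma}
\begin{proof}
The variety $Q$ of isotropic lines is homogeneous of dimension $c+n-1$. The pairs $(\Lambda,F_\bullet)$ in which $\Lambda$ is a line in $F_{n-1}$ form a $\PP^{n-2}$-bundle over $G/B$, and this bundle maps equivariantly onto $Q$. The preimage of the projective line $\PP(E_2)\subset Q$ is
\[
\widetilde{X}\coloneqq\{(\Lambda,F_\bullet)\mid\Lambda\subset E_2\cap F_{n-1}\}.
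\]
It is therefore smooth, of pure dimension $|\Phi^+|+(n-2)-(c+n-1)+1=|\Phi^+|-c$.

Similarly, the variety of isotropic $2$-planes is homogeneous of dimension $2(c+n-1)-3$, and the $2$-planes in $F_{n-1}$ form a Grassmannian of dimension $2(n-3)$. Counting pairs gives $\dim Y=|\Phi^+|-2c-1$.

The projection $\widetilde{X}\to X_{w'}$ is an isomorphism over $X_{w'}\setminus Y$, and the preimage of $Y$ is $\PP(E_2)\times Y$. This preimage has smaller dimension than $\widetilde{X}$. So the projection is a resolution of singularities and $\ell(w')=|\Phi^+|-c$. The resolution is small, because $Y$ has codimension $c+1>2$ in $X_{w'}$.

The variety $\widetilde{X}$ is paved by affine cells, with one over each Schubert cell outside $Y$ and two over each Schubert cell in $Y$. Propositions~\ref{prop:KL} and~\ref{prop:GM} now give
\[
\widehat{p}_{w'}(q)=p_{w'}(q)+q\sum_{uB\in Y}q^{\ell(u)}.\qedhere
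\]
\end{proof}

\subsection{A vertex of large degree}

\begin{lemma}
\label{lem:degree}
There is an element $u\leq w$ of length $\dim Y+1$ whose degree in $\Gamma(w)$ exceeds $\ell(w)$.
\end{lemma}
\begin{proof}
A fixed point $yB$ lies in $Y$ exactly when $y^{-1}\theta=\ep_i+\ep_j$ with $i<j\leq n-1$. Choose such an element $y$ of maximal length, so that $\ell(y)=\dim Y$. By Lemma~\ref{lem:raise} we have $(y^{-1}\theta,\alpha_i)\leq0$ for all $i\leq n-2$, and this forces $y^{-1}\theta=\ep_{n-2}+\ep_{n-1}$.

Let $u=ys_{n-1}$. By the same lemma, $\ell(u)=\dim Y+1$ and
\[
\gamma\coloneqq u^{-1}\theta=\ep_{n-2}+\ep_n .
\]
This root is positive, so $u\leq w$.

We count the reflections $t$ with $ut\not\leq w$, that is, with $t\gamma\notin R_J$. A reflection which moves $\gamma$ is determined by $t\gamma$, since $\gamma-t\gamma$ is a nonzero multiple of its root. Such a reflection either sends $\gamma$ to $-\gamma$ or changes exactly one of its terms. By \eqref{eq:RJ}, the images lying outside $R_J$ are
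\[
\begin{cases}
-\gamma,\quad\ep_{n-2}-\ep_1,\quad\ep_n-\ep_1&\text{if }n\geq4,\\
-\gamma,\quad\ep_3-\ep_1&\text{if }n=3.
\end{cases}
\]
We have $c\geq4$ in the first case and $c=3$ in the second. In either case fewer than $c$ of the $|\Phi^+|$ reflections fail to give an edge of $\Gamma(w)$ at $u$. By Lemma~\ref{lem:small}, the degree of $u$ is greater than $|\Phi^+|-c=\ell(w')=\ell(w)$.
\end{proof}

We can now complete the proofs of the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $G$ is classical, and take $w,w'$ as above. Proposition~\ref{prop:pair} gives (H1).

For the element $u$ of Lemma~\ref{lem:degree}, Proposition~\ref{prop:CP} shows that $P_{u,w}\neq1$. All the polynomials $P_{y,w}-1$ have nonnegative coefficients and no constant term, so
\[
\deg(\widehat{p}_w-p_w)\geq\ell(u)+1=\dim Y+2 .
\]
On the other hand $\deg(\widehat{p}_{w'}-p_{w'})=\dim Y+1$ by Lemma~\ref{lem:small}. Since $p_w=p_{w'}$, we conclude that $\widehat{p}_w\neq\widehat{p}_{w'}$. Now (H2) follows from Propositions~\ref{prop:KL} and~\ref{prop:GM}, and (H3) follows from Proposition~\ref{prop:BCM}.

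The Dynkin diagram of $F_4$ contains that of $B_3$, and the diagrams of $E_6$, $E_7$, and $E_8$ contain that of $D_5$. For $I\subseteq S$, the flag variety of $L_I$ is $X_{w_0(I)}\subseteq G/B$, and its Schubert varieties are the $X_y$ with $y\in W_I$. The exceptional cases therefore follow from the classical ones.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:many}]
For $0\leq a\leq k$, the product $X_w^{a}\times X_{w'}^{k-a}$ is a Schubert variety for $G^k$, and these products are all homotopy equivalent. Their intersection cohomology Poincar\'e polynomials are $\widehat{p}_w^{\,a}\,\widehat{p}_{w'}^{\,k-a}$. These are pairwise distinct, because $\widehat{p}_w$ and $\widehat{p}_{w'}$ are distinct polynomials with nonnegative coefficients.
\end{proof}

\begin{example}
In types $B_3$ and $C_3$ the two varieties have dimension $6$, and
\[
w=s_1s_3\cdot s_2s_3s_1s_2,\qquad w'=s_1s_3\cdot s_2s_3s_2s_1 .
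\]
Their common Poincar\'e polynomial is $(1+q)^2(1+q+2q^2+2q^3+q^4)$. In type $D_5$ they have dimension $16$. Writing $z=w_0(\{1,3,4,5\})$, we have
\[
w=z\cdot s_2s_3s_4s_5s_3s_1s_2s_3s_4,\qquad w'=z\cdot s_2s_3s_4s_5s_3s_2s_1s_2s_3 .
\]
\end{example}

\begin{remark}
Theorem~\ref{thm:flop} also applies in the excluded types, but the analogous pairs there are not counterexamples. In type $D_4$ the sets $J$ and $J^*$ above are exchanged by a diagram automorphism, so the two varieties are isomorphic. In type $A_3$, taking $K=\{1,2\}$ shows that $H_{\{2\}}=X_{3412}$ is homotopy equivalent to $H_{\{1\}}$. The latter is reducible, and so is not a Schubert variety.
\end{remark}

\end{document}
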